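\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\girth}[1]{\mathcal{GIRTH}_{#1}}

\begin{document}

\title{Hardness of graph roots up to girth $2r+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $r\geq 2$ and every $g\leq 2r+1$ it is NP-complete to decide whether a graph has an $r$-th root of girth at least $g$. This roughly doubles the range of hardness obtained by Adamaszek and Adamaszek and proves a conjecture of Farzad and Karimi. The problem is known to be polynomial for $g\geq 2r+3$, so only the value $g=2r+2$, with $r\geq 3$, remains unclassified. We show that for $r=3$ this last case is at least as hard as testing isomorphism of generalized quadrangles.
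\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

We work with finite, simple, undirected graphs. The \emph{$r$-th power} $H^r$ of a graph $H$ arises from $H$ by joining every two vertices whose distance is at most $r$. If $G=H^r$, then $H$ is an \emph{$r$-th root} of $G$. Let $\girth{\geq g}$ be the class of graphs with no cycle shorter than $g$. For fixed $r$ and $g$ we consider the following problem.

\medskip
\begin{tabular}{lll}
 & \textbf{Problem.} & $r$-TH-POWER-OF-$\girth{\geq g}$-GRAPH\\
 & \textbf{Instance.} & A connected graph $G$.\\
 & \textbf{Question.} & Does $G$ have an $r$-th root in $\girth{\geq g}$?
\end{tabular}
\medskip

Squares have received the most attention. Their recognition is NP-complete by a theorem of Motwani and Sudan \cite{MotSud}. Farzad, Lau, Le and Tuy \cite{4auth} showed that for $r=2$ the problem is NP-complete when $g\leq 4$ and polynomial when $g\geq 6$. NP-completeness for $r=2$, $g=5$ is the subject of a preprint by Farzad and Karimi \cite{FK}.

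For arbitrary $r$, Adamaszek and Adamaszek \cite{AA} gave a polynomial time algorithm for girth at least $2r+3$. They also proved NP-completeness for $g\leq r+1$ if $r$ is odd and for $g\leq r+2$ if $r$ is even. They asked for the gap to be closed and predicted that hardness extends to $g=2r$. A stronger prediction followed.

\begin{conjecture}[Farzad and Karimi, \cite{FK}]
\label{conjecture:FK}
For every $r\geq 2$ it is NP-complete to recognize $r$-th powers of graphs of girth $2r+1$.
\end{conjecture}

\paragraph{\textbf{Our contribution.}} We confirm both predictions.

\begin{theorem}
\label{theorem:main}
For all $r\geq 2$ and $g\leq 2r+1$ the problem $r$-TH-POWER-OF-$\girth{\geq g}$-GRAPH is NP-complete. In fact, it is NP-hard to distinguish graphs which have an $r$-th root of girth exactly $2r+1$ from graphs which have no $r$-th root at all.
\end{theorem}

Unless $\mathrm{P}=\mathrm{NP}$, the bound $2r+1$ is optimal for $r=2$ by \cite{4auth}, and it is within one of optimal for every $r$ by \cite{AA}. We do not settle the case $g=2r+2$, $r\geq 3$. Our second result shows that extending the algorithm of \cite{AA} to this case would solve an isomorphism problem for which we know of no polynomial time algorithm.

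\begin{theorem}
\label{theorem:quadrangles}
The isomorphism problem for finite thick generalized quadrangles reduces in polynomial time to the problem $r$-TH-POWER-OF-$\girth{\geq 2r+2}$-GRAPH with $r=3$.
\end{theorem}

The idea behind Theorem \ref{theorem:main} is to build a root with special sets of vertices, such that the ball of radius $r$ around an ordinary vertex contains each special set entirely or misses it. The names of the special vertices can then be permuted without the ordinary vertices noticing. Paths of length $r$ between special sets impose linear equations modulo $3$ on the permutations, and one leaf per variable forbids one of the three values. The main difficulty is to find a finite root of this kind in which paths of length at most $r$ are unique.

Several ingredients have precedents. The tails which control an unknown root come from \cite{MotSud,AA}. The reduction in \cite{FK} also starts from 1-in-3 satisfiability and uses vertices which can trade places. Encoding linear equations by permutations is in the spirit of Cai, F\"urer and Immerman \cite{CFI}, and Lubiw \cite{Lub} showed that forbidding some images makes isomorphism problems NP-complete.

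Section \ref{section:auxiliary} contains two auxiliary lemmas. The main gadget is constructed in Section \ref{section:extensions}. Theorem \ref{theorem:main} is proved in Section \ref{section:hardness} and Theorem \ref{theorem:quadrangles} in Section \ref{section:remaining}.

\section{Auxiliary results}
\label{section:auxiliary}

Fix $r\geq 2$. We write $\dist_H$ for the distance in $H$ and $N_H(v)$ for the set of neighbours of $v$. Two properties of graphs in $\girth{\geq 2r+1}$ will be used without comment. Every non-backtracking walk of length at most $2r$ is a path, and two vertices are joined by at most one path of length at most $r$.

A \emph{tail} at a vertex $t$ is a path $t=t_0,t_1,\ldots,t_r$ such that $t_1,\ldots,t_r$ are incident with no other edges. The next lemma is a version of \cite[Lemma 2.1]{AA}.

\begin{lemma}
\label{lemma:tail}
Let $F$ be a graph with a tail $t_0,\ldots,t_r$ and with a vertex off this tail at distance $r$ from $t_0$. Let $H$ be a graph in which every $t_i$ has the same ball of radius $r$ as in $F$. Then $t_0,\ldots,t_r$ is a tail in $H$, and for every $k\leq r$ the ball of radius $k$ around $t_0$ is the same in $H$ and in $F$.
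\end{lemma}
\begin{proof}
The balls $B_i$ of radius $r$ around $t_i$ satisfy $\{t_0,\ldots,t_r\}=B_r\subsetneq B_{r-1}\subsetneq\cdots\subsetneq B_0$. The component of $t_r$ in $H$ is thus larger than $B_r$, so it has vertices at each of the distances $0,\ldots,r$ from $t_r$. Since $|B_r|=r+1$, there is exactly one at each distance, and they form a tail. Balls increase along a tail from its free end, so the order of the vertices is the same as in $F$. In both graphs a vertex off the tail is within distance $k$ of $t_0$ if and only if it lies in $B_{r-k}$.
\end{proof}

A \emph{covering map} $\pi:L\to K$ is a map of vertex sets which takes $N_L(u)$ bijectively onto $N_K(\pi(u))$ for every $u$. We need three covering maps with a prescribed joint distribution.

\begin{lemma}
\label{lemma:cover}
Let $K$ be a connected, non-bipartite, cubic graph. Suppose that $\nu:V(K)^3\to\mathbb{Q}$ sums to zero over each coordinate whenever the other two are fixed. Then there are positive integers $a,b$, a cubic graph $L$ and covering maps $\pi_1,\pi_2,\pi_3:L\to K$ such that every $p\in V(K)^3$ has exactly $a+b\nu(p)$ preimages under $\pi=(\pi_1,\pi_2,\pi_3)$.
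\end{lemma}
\begin{proof}
For a triple $p$ put $N(p)=N_K(p_1)\times N_K(p_2)\times N_K(p_3)$. A \emph{transversal at $p$} is a set of three elements of $N(p)$, any two of which differ in all coordinates. It suffices to find rational numbers $\lambda(p,S)$, where $S$ is a transversal at $p$, such that
\begin{equation}
\label{eq:lambda}
\sum_S\lambda(p,S)=\nu(p),\qquad \sum_{S\ni q}\lambda(p,S)=\sum_{S\ni p}\lambda(q,S)\quad\text{for } q\in N(p).
\end{equation}
Indeed, multiply these numbers by a common denominator $b$ and add the same large integer to all of them. They become positive integers and still satisfy the second condition. Take that many vertices of each kind $(p,S)$, map them to $p$, and give each of them one half-edge labelled $(p,q)$ for every $q\in S$. Pair the half-edges labelled $(p,q)$ with those labelled $(q,p)$. The result is the required graph $L$.

The conditions \eqref{eq:lambda} are linear, so we may assume that $\nu(p)=f_1(p_1)f_2(p_2)f_3(p_3)$, where each $f_i$ has sum zero. There is a function $\omega_i$ on ordered pairs of adjacent vertices with
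$$\sum_y\omega_i(x,y)=f_i(x),\qquad \sum_x\omega_i(x,y)=0.$$
If $f_i$ is the difference of the indicators of two vertices, join them by a walk $x_0,y_1,x_1,\ldots,y_k,x_k$ of even length, and add $1$ on each $(x_{l-1},y_l)$ and $-1$ on each $(x_l,y_l)$. The general case follows by linearity. For $q\in N(p)$ define
$$\varphi(p,q)=f_1\omega_2\omega_3+\omega_1f_2\omega_3+\omega_1\omega_2f_3-6\,\omega_1\omega_2\omega_3,$$
where $f_i$ stands for $f_i(p_i)$ and $\omega_i$ for $\omega_i(p_i,q_i)$. Fix $p$ and one coordinate of $q$, and sum over the other two. Then $\varphi(p,q)$ sums to $\nu(p)$, while $\varphi(q,p)$ sums to $0$. Hence $\psi(p,q)=\varphi(p,q)+\varphi(q,p)$ is symmetric, and all nine plane sums of the $3\times3\times3$ array $\psi(p,\cdot)$ equal $\nu(p)$.

It remains to write $\psi(p,\cdot)$ as a linear combination of indicators of transversals, since the coefficients then satisfy \eqref{eq:lambda}. Let an array $h$ be orthogonal to all these indicators. Exchanging the first coordinates of two elements of a transversal gives
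$$h(x,y,z)-h(x',y,z)=h(x,y',z')-h(x',y',z')\qquad\text{for } y\neq y',\ z\neq z'.$$
For any two pairs $(y,z)$ there is a third which differs from each of them in both places. So this difference does not depend on $(y,z)$. The same holds for the other coordinates, and therefore $h(x,y,z)=h_1(x)+h_2(y)+h_3(z)$. The inner product of $h$ with $\psi(p,\cdot)$ is then $\nu(p)$ times the sum of $h$ over a transversal, which is zero.
\end{proof}

\section{Extensions of girth at least $2r+1$}
\label{section:extensions}

Throughout this section $Y\in\girth{\geq 2r+1}$ is a regular graph, possibly disconnected, with vertex set $Z$ and adjacency matrix $A$.

Suppose $Y$ is an induced subgraph of $X$. The vertices of $X-Z$ are called \emph{outer}. An \emph{ear} is a path of length at least two whose ends are in $Z$ and whose inner vertices are outer. An ear of length $r$ is a \emph{wire}. An \emph{arm} of a vertex $w$ is a path from $w$ to $Z$ which meets $Z$ only in its last vertex. The \emph{depth} of $w$ is its distance from $Z$. We call $w$ \emph{simple} if it has exactly one arm of length less than $r$. The end of this \emph{short arm} is the \emph{base} of $w$. In particular, a vertex of $Z$ is simple and is its own base.

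\begin{definition}
The graph $X$ is an \emph{extension} of $Y$ if $X\in\girth{\geq 2r+1}$, the girth of $X-Z$ exceeds $4r$, all ears have length at least $r$ and all vertices have depth at most $r$.
\end{definition}

\begin{theorem}
\label{theorem:extension}
Let $W$ be a symmetric $0/1$ matrix indexed by $Z$, such that $AW=WA$ and $W(x,z)=0$ whenever $\dist_Y(x,z)\leq r$. Then $Y$ has an extension with the following properties.
\begin{itemize}
\item[(1)] Vertices $x,z\in Z$ are joined by a wire if and only if $W(x,z)=1$.
\item[(2)] Every outer vertex is within distance $r$ of every vertex of $Z$.
\item[(3)] Every vertex $w$ of depth $j$, where $0\leq j<r$, has two neighbours of depth $j+1$. They can be chosen simple if $w$ is simple and $j+1<r$.
\end{itemize}
\end{theorem}

A \emph{demand} of an outer vertex $w$ is a pair $(w,z)$ with $z\in Z$ and $\dist_X(w,z)>r$. One can satisfy a demand by adding a path, but the new vertices have demands of their own. To make the process stop we treat the vertices in order of depth, and at each depth we finish by satisfying demands in pairs. The assumption $AW=WA$ will guarantee that such a pairing exists.

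\subsection{Adding paths.}

\begin{lemma}
\label{lemma:link}
In an extension, let $(w,z)$ be a demand, where $w$ has depth $j$. Let $h$ be a simple vertex of depth $i$ with base $z$. Assume that either
\begin{itemize}
\item[(a)] $i=j-1$, or
\item[(b)] $i=j$, the vertex $w$ is simple with base $x$, and $(h,x)$ is a demand.
\end{itemize}
Join $w$ to $h$ by a new path of length $r-i$, and suppose this creates no cycle of length at most $4r$ (and no double edge) outside $Z$. Then the result is an extension with the same wires, and the old vertices gain no arms shorter than $r$. The demands which disappear are exactly $(w,z)$ and, in case (b), $(h,x)$. All new vertices have depth strictly between $j$ and $r$, except that in case (a) with $j<r$ the new neighbour of $h$ is simple of depth $j$.
\end{lemma}
\begin{proof}
A new cycle of length at most $2r$ would contain an old path $P$ from $h$ to $w$ which meets $Z$ and has length at most $r+i$. If $P$ begins with the short arm of $h$, its length is at least $i+r+1$, because $(w,z)$ is a demand. So $P$ begins with an arm of length at least $r$, and the rest of $P$ has length at least $j$. This is possible only in case (b), with an arm of length exactly $r$ ending at $x$. But $(h,x)$ is a demand.

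Consider a path from an old vertex to $Z$ which uses the new path. If it traverses it from $w$ to $h$, it has length at least $r$, with equality only for the path from $w$ to $z$. In the other direction it has length at least $r-i+j$. This exceeds $r$ in case (a), and in case (b) length $r$ occurs only for the path from $h$ to $x$. This proves the claims about ears, arms and demands.

Finally, take the new vertex which is $s$ steps from $h$, where $1\leq s<r-i$. It has one arm through $h$ of length $i+s<r$, and its other arms through $h$ are longer than $r$. Its arms through $w$ have length at least $r-i-s+j\geq j+1$. Thus its depth exceeds $j$ unless $s=1$ in case (a). In that case the depth is $j$ and the arms through $w$ have length at least $r$.
\end{proof}

\subsection{Counting arms.}
Put $c=2r^3|Z|^2$, and let $M\geq\Delta\geq 3$ be integers. The first count shows that non-simple vertices are rare when $\Delta$ is large.

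\begin{lemma}
\label{lemma:rare}
Suppose that in an extension the outer vertices have degree at most $\Delta$ and every vertex of $Z$ has at most $M$ outer neighbours. Then for $1\leq j<r$ at most $cM\Delta^{j-2}$ non-simple vertices have an arm of length $j$.
\end{lemma}
\begin{proof}
An ear of length $r+i$ is determined by its ends and its first $i$ edges. So there are at most $|Z|^2M\Delta^{i-1}$ such ears; for $i=0$ we use $M\geq\Delta$.

A vertex $w$ as in the statement has an arm of length $j$ and another of length at most $r-1$. They share their first $s$ edges, for some $s\geq 0$, and do not meet again. Their remaining parts form an ear of length $r+i\leq j+r-1-2s$. Hence $i+s\leq j-1$, and $w$ is reached in $s$ steps outside $Z$ from one of the fewer than $2r$ inner vertices of this ear. Each of the at most $r^2$ pairs $(i,s)$ therefore accounts for at most $2r|Z|^2M\Delta^{j-2}$ vertices.
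\end{proof}

The second count provides the pairing of demands.

\begin{lemma}
\label{lemma:balance}
Let $W$ be as in Theorem \ref{theorem:extension} and let $1\leq j<r$. Consider an extension with property (1) in which every vertex of $Z$ has exactly $M$ outer neighbours, and every outer vertex of depth less than $j$ has degree $\Delta$ and no demand. Let $R(x,z)$ be the set of vertices $w$ such that $w$ has an arm of length $j$ ending at $x$ and $(w,z)$ is a demand. Then $|R(x,z)|=|R(z,x)|$.
\end{lemma}
\begin{proof}
Let $A_k$ be the matrix counting non-backtracking walks of length $k$ in $Y$. It is a polynomial in $A$, because $Y$ is regular. Let $T_l(x,z)$ be the number of ears of length $l$ from $x$ to $z$. The matrices $T_l$ are symmetric and $T_r=W$. Let $\mathcal{A}$ be the linear span of the all-ones matrix $J$ and of the matrices $A^k$ and $WA^k$, $k\geq 0$. All its members are symmetric, and it is closed under right multiplication by $A$.

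For $1\leq i\leq j$, exactly $m_i=M(\Delta-1)^{i-1}$ vertices have an arm of length $i$ ending at a given $x$. Let $S_i(x,z)$ count those which are within distance $r$ of $z$. For such a vertex $w$, let $s$ be the number of initial edges shared by this arm and the shortest path from $w$ to $z$.

If $s=i$, the shortest path continues from $x$ to $z$ in at most $r-i$ steps, hence inside $Y$. These vertices contribute $m_i(A_0+\cdots+A_{r-i})$ to $S_i$.

If $s<i$, deleting the shared edges leaves a path from $x$ to $z$ of length at most $r+i-2s<2r$. It begins with an ear and has no room for a second one, so it continues inside $Y$. Conversely, take any ear from $x$ followed by a non-backtracking walk in $Y$ to $z$, of total length at most $r+i-2s$. We obtain the corresponding vertices $w$ by following the ear for $i-s$ steps and then walking away from it for $s$ steps. There is one way to do so if $s=0$. Otherwise there are $(\Delta-2)(\Delta-1)^{s-1}$ ways, since all choices are made at outer vertices of depth less than $j$.

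These numbers do not depend on the path, so
$$S_i-T_{r+i}\in\mathcal{A}+\mathrm{span}\{T_lA_k:\ r\leq l<r+i,\ k\geq 0\}.$$
For $i<j$ we have $S_i=m_iJ$, and induction on $i$ gives $T_{r+i}\in\mathcal{A}$. Consequently $S_j-T_{r+j}\in\mathcal{A}$, and $S_j$ is symmetric. The lemma follows from $|R(x,z)|=m_j-S_j(x,z)$.
\end{proof}

\subsection{The construction.}

\begin{proof}[Proof of Theorem \ref{theorem:extension}]
Choose $\Delta$ sufficiently large in terms of $r$ and $|Z|$, and then $M$ sufficiently large in terms of $r$, $|Z|$ and $\Delta$. Start from $Y$ and add a new path of length $r$ for every pair $\{x,z\}$ with $W(x,z)=1$. A cycle through exactly one of these wires has length at least $r+(r+1)$. A cycle through two or more is longer than $2r$, since no two wires have the same pair of ends. So we have an extension with property (1).

We enlarge it in stages $j=1,\ldots,r$, by attaching leaves and by applying Lemma \ref{lemma:link}. Neither operation changes the wires, or the depth or simplicity of an existing vertex. The degree bounds of Lemma \ref{lemma:rare} will hold throughout. After stage $j<r$ we will have the following.
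\begin{itemize}
\item No vertex of depth at most $j$ has a demand.
\item Every vertex of $Z$ has exactly $M$ outer neighbours, and the outer vertices of depth less than $j$ have degree exactly $\Delta$.
\item The vertices of depth $j$ have degree at most $|Z|+2$. The deeper vertices have degree $2$, and none of them has depth $r$.
\end{itemize}
During stage $j$ the simple vertices of depth $j-1$ are called \emph{hubs}. A stage $j<r$ has four steps, and stage $r$ has only the first two.

\smallskip
\emph{Step 1.} If $j<r$, attach leaves to every non-simple vertex of depth $j-1$ until its degree is $\Delta$. If $j=r$, attach two leaves to every vertex of depth $r-1$.

\smallskip
\emph{Step 2.} Satisfy the demands $(w,z)$ of the non-simple vertices of depth $j$, one at a time, by Lemma \ref{lemma:link}(a). This creates no further non-simple vertices of depth $j$. If $j=1$, take $h=z$. The number of paths added is then independent of $M$, so every vertex of $Z$ still has at most $M/2$ outer neighbours. If $j\geq 2$, take a hub $h$ with base $z$, whose current degree is less than $\Delta-2$ and whose current distance from $w$ outside $Z$ exceeds $4r$.

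We check that such a hub exists. By Lemma \ref{lemma:rare}, the number of hubs with base $z$ is at least
$$M(\Delta-1)^{j-2}-cM\Delta^{j-3}\geq\tfrac12M\Delta^{j-2}.$$
There are at most $cM\Delta^{j-2}$ non-simple vertices of depth $j$. For $j<r$ this is Lemma \ref{lemma:rare} again, and for $j=r$ they are the at most $2|Z|M\Delta^{r-2}$ leaves from Step 1. Each of them uses at most one hub with base $z$. A hub enters Step 2 with degree at most $|Z|+4$. So the degree condition excludes at most
$$\frac{cM\Delta^{j-2}}{\Delta-|Z|-6}\leq\tfrac14M\Delta^{j-2}$$
hubs with base $z$. The distance condition excludes at most $\Delta^{4r+1}<M/4$ more.

\smallskip
\emph{Step 3.} Attach leaves to every hub until its degree is $\Delta$ or, if $j=1$, until it has $M$ outer neighbours. These leaves are simple, and every $x\in Z$ is the base of at least $M/2$ of them.

\smallskip
\emph{Step 4.} Lemma \ref{lemma:balance} now applies. After Step 2, the set $R(x,z)$ consists of simple vertices of depth $j$ with base $x$, and these sets account for all remaining demands at depth $j$. Suppose $R(x,z)\neq\emptyset$. Then $\dist_Y(x,z)>r-j$, and in particular $x\neq z$. Moreover, $R(x,z)$ contains every leaf with base $x$ from Step 3, because a path of length at most $r$ from such a leaf to $Z$ must use the short arm of its hub. Hence $|R(x,z)|\geq M/2$.

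For every such pair $\{x,z\}$ choose a bijection between $R(x,z)$ and $R(z,x)$, and join corresponding vertices by new paths of length $r-j$. Short cycles are avoided by a switching argument of the kind used by Erd\H{o}s and Sachs \cite{ES}. Let $X'$ be the resulting multigraph with $Z$ deleted; its degrees are at most $\Delta$. Choose the bijections so that the girth $\gamma$ of $X'$ is largest possible and, subject to this, the number of cycles of length $\gamma$ is smallest possible.

Suppose $\gamma\leq 4r$. A cycle of length $\gamma$ uses a new path, say from $w\in R(x,z)$ to $h\in R(z,x)$. Since $M/2>\Delta^{6r+1}$, some $w'\in R(x,z)$ is at distance more than $6r$ from $w$ in $X'$. Let $h'$ be its partner. The distance between $\{w,h\}$ and $\{w',h'\}$ exceeds $4r$. Change the bijection so that $w$ is joined to $h'$ and $w'$ to $h$. This destroys the chosen cycle. A new cycle of length at most $4r$ must consist of both changed paths, an old path from $w$ to $h$ and an old path from $w'$ to $h'$. Each of these old paths formed a cycle with one of the removed paths, so the new cycle has length at least $2\gamma$. This contradicts the choice of the bijections.

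Thus $\gamma>4r$, and we can add the paths one at a time by Lemma \ref{lemma:link}(b). Each removes exactly its own two demands and creates only vertices of depth greater than $j$.

\smallskip
A vertex of depth $j$ starts with degree at most $2$ and gains one edge per demand, so all three listed conditions hold after stage $j<r$. After stage $r$ no demand is left, which is (2). Every vertex of depth $j-1$ receives at least two leaves in stage $j$, which gives (3).
\end{proof}

\section{Hardness results}
\label{section:hardness}

We reduce from the following NP-complete problem (see \cite{Sch} and \cite[Prob.~LO4]{Gar}).

\medskip
\begin{tabular}{llp{11cm}}
 & \textbf{Problem.} & POSITIVE 1-IN-3 SAT\\
 & \textbf{Instance.} & A set $\Phi$ of clauses, each a triple $(v_1,v_2,v_3)$ of distinct variables.\\
 & \textbf{Question.} & Are there values $s_v\in\{0,1\}$ with $s_{v_1}+s_{v_2}+s_{v_3}=1$ in every clause?
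\end{tabular}
\medskip

We may assume that $\Phi$ is connected as a hypergraph, which makes the graphs below connected. Indeed, any two variables $v,w$ can be linked by clauses $(v,y,y')$ and $(w,y,y'')$ with new variables $y,y',y''$, and this does not affect satisfiability.

\subsection{The reduction.}
Regular graphs exist for every degree at least $3$ and every exact value of the girth \cite{Sachs}. Fix a connected cubic graph $K$ of girth $2r+1$; it is not bipartite. Choose a path of length two in $K$, name its ends $0$ and $1$, and name its middle vertex $2$. For an integer $s$, let $\theta_s$ be the permutation of $V(K)$ which adds $s$ modulo $3$ on $\{0,1,2\}$ and fixes all other vertices.

For $p\in\{0,1,2\}^3$ put $\nu(p)=2$ if $p_1+p_2+p_3\equiv1\pmod 3$, and $\nu(p)=-1$ otherwise. Put $\nu(p)=0$ for all other $p\in V(K)^3$. Let $L$ and $\pi=(\pi_1,\pi_2,\pi_3)$ be given by Lemma \ref{lemma:cover}. Since $L$ covers $K$, its girth is at least $2r+1$. Two triples have equally many preimages under $\pi$ if and only if they have the same value of $\nu$.

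Take a copy $K_v$ of $K$ for each variable $v$ and a copy $L_C$ of $L$ for each clause $C$. We call these disjoint graphs \emph{blocks}, and from now on $Z$ is the union of their vertex sets. For $C=(v_1,v_2,v_3)$ we view $\pi_i$ as a map $L_C\to K_{v_i}$.

\begin{definition}
\label{definition:F}
The graph $F$ consists of the blocks and of the following extensions from Theorem \ref{theorem:extension}, which have disjoint sets of outer vertices and are called \emph{gadgets}:
\begin{itemize}
\item for every block, two extensions with no wires, called \emph{blank};
\item for every block, an extension whose wires join all pairs of vertices that are at distance more than $r$ in the block;
\item for every clause $C=(v_1,v_2,v_3)$ and every $i$, an extension of $L_C\cup K_{v_i}$ whose wires join each $u\in L_C$ to $\pi_i(u)$.
\end{itemize}
In addition, $F$ has a new tail at every gadget vertex of depth $r$; these gadget vertices are called \emph{anchors}. Finally, for every variable $v$ it has a new path $Q_v=q_0,q_1,\ldots,q_{2r-1}$ from the vertex $q_0=0$ to the vertex $q_{2r-1}=1$ of $K_v$.
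\end{definition}

Theorem \ref{theorem:extension} applies in all three cases. In the second, $W=J-(A_0+\cdots+A_r)$ commutes with $A$ by regularity. In the third, let $P$ be the matrix of $\pi_i$, with rows indexed by $V(L)$. Then $AW=WA$ amounts to $A_LP=PA_K$, where $A_L$ and $A_K$ are the adjacency matrices of $L$ and $K$, and this holds because $\pi_i$ is a covering map. We need only seven different gadgets, and they depend only on $r$. Hence $F$ has size linear in $|\Phi|$ and can be built in polynomial time.

In the rest of this section, \emph{outer vertex} means an outer vertex of some gadget.

\begin{lemma}
\label{lemma:F}
The graph $F$ has girth $2r+1$, and $F^r$ has the following properties.
\begin{itemize}
\item[(i)] Every block is a clique. The edges between blocks are exactly the pairs $u\,\pi_i(u)$.
\item[(ii)] The neighbours in $Z$ of an outer vertex form a union of blocks. The new vertices of the tails have no neighbours in $Z$.
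\item[(iii)] The neighbours in $Z$ of an inner vertex of $Q_v$ lie in $K_v$ and include $0$, $1$ and $2$.
\end{itemize}
\end{lemma}
\begin{proof}
The ears of $F$ with respect to $Z$ are the ears of the gadgets and the paths $Q_v$, which have length $2r-1>r$. A cycle with at most one ear either lies in a gadget, or consists of some $Q_v$ and a path of length at least two. A cycle with two or more ears is longer than $2r$, since no two wires have the same pair of ends. So the girth is at least $2r+1$. The path $Q_v$ and the vertex $2$ of $K_v$ form a cycle of exactly this length, whose vertices are pairwise within distance $r$. The remaining claims follow from Theorem \ref{theorem:extension}(1),(2), because a path of length at most $r$ which meets two blocks must be a wire.
\end{proof}

\begin{definition}
Put $\tilde\pi=(\tilde\pi_1,\tilde\pi_2,\tilde\pi_3)=(\theta_{-1}\circ\pi_1,\pi_2,\pi_3)$. The graph $G$ is obtained from $F^r$ by two changes.
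\begin{itemize}
\item For every clause $C$ and every $u\in L_C$, replace the edge $u\,\pi_1(u)$ by $u\,\tilde\pi_1(u)$.
\item For every variable $v$, add a vertex $\ell_v$ adjacent to the inner vertices of $Q_v$ and to the vertex $0$ of $K_v$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lemma:complete}
If $\Phi$ is satisfiable, then $G$ has an $r$-th root of girth $2r+1$.
\end{lemma}
\begin{proof}
Let $(s_v)$ be a solution. Form $F'$ from $F$ by attaching each $\ell_v$ as a leaf to the vertex $q_{r-1+s_v}$ of $Q_v$. The neighbours of $\ell_v$ in $(F')^r$ are the inner vertices of $Q_v$ and the vertex $s_v$ of $K_v$.

Define a permutation $\sigma$ of $V(G)$ as follows. It is the identity outside $Z$, and it is $\theta_{-s_v}$ on $K_v$. For a clause $C=(v_1,v_2,v_3)$, the permutation $\Theta=\theta_{1-s_{v_1}}\times\theta_{-s_{v_2}}\times\theta_{-s_{v_3}}$ of $V(K)^3$ preserves $\nu$, since the three shifts sum to zero. So we can choose $\sigma$ on $L_C$ with $\pi\circ\sigma=\Theta\circ\pi$. Then $\tilde\pi_i(\sigma(u))=\sigma(\pi_i(u))$ for all $u\in L_C$ and all $i$.

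Thus $\sigma$ carries the edges of $F^r$ between blocks onto those of $G$. It sends the vertex $s_v$ of $K_v$ to $0$. It also preserves every block and every set of neighbours described in Lemma \ref{lemma:F}(ii),(iii). Hence $\sigma$ is an isomorphism from $(F')^r$ to $G$, and $\sigma(F')$ is the required root.
\end{proof}

\subsection{Recovering an assignment.}
Now let $H$ be any $r$-th root of $G$, with no assumption on its girth. The vertices of the tails, including the anchors, have the same neighbours in $G$ as in $F^r$. By Lemma \ref{lemma:tail}, all tails of $F$ are tails of $H$, and
\begin{equation}
\label{eq:anchors}
\text{for $k\leq r$, every anchor has the same ball of radius $k$ in $H$ and in $F$.}
\end{equation}
For $k<r$ this ball contains only tail vertices and outer vertices of the anchor's gadget. For $k=r$ its only vertices of another kind are those in the blocks of that gadget.

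\begin{lemma}
\label{lemma:outer}
The graphs $H$ and $F$ induce the same graph on the outer vertices. Every other edge of $H$ at an outer vertex $a$ either belongs to a tail or joins $a$ to $Z$, and in the latter case $a$ has depth $1$.
\end{lemma}
\begin{proof}
If $a$ is an anchor, then $N_H(a)=N_F(a)$ by \eqref{eq:anchors}. Let $a$ have depth $j<r$. By Theorem \ref{theorem:extension}(3), $F$ has two paths of length $r-j$ from $a$ to anchors $t$ and $t'$, which begin with different edges.

Let $b\in N_H(a)$. By \eqref{eq:anchors}, $b$ is within distance $r-j+1$ of both $t$ and $t'$ in $F$. It is not a new vertex of a tail, since $a$ is not an anchor. So either $b\in Z$ and $j=1$, or $b$ is outer. In the second case, the two paths from $a$ and the shortest paths in $F$ from $b$ to $t$ and $t'$ use only outer vertices and have fewer than $4r$ edges in total. Their union is therefore a tree. In this tree the distance from $b$ to the farther of $t,t'$ is $r-j$ plus the distance from $b$ to $a$. Hence $ab\in E(F)$.

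Conversely, let $b\in N_F(a)$ be outer. One of the two paths, say the one to $t$, does not begin with $ab$. Together with $ab$ it forms the unique shortest path from $t$ to $b$ in $F$, of length $r-j+1\leq r$. By \eqref{eq:anchors}, $H$ has a path of the same length from $t$ to $b$. Its inner vertices are within distance $r-1$ of $t$, and it cannot enter a tail, so all its vertices are outer. By the previous paragraph it is a path in $F$. Hence it ends with the edge $ab$.
\end{proof}

The next lemma says that the outer vertices are attached to $Z$ as in $F$, up to a permutation of each block.

\begin{lemma}
\label{lemma:permutation}
There is a permutation $\sigma$ of $Z$, preserving every block, such that for all $x\in Z$:
\begin{itemize}
\item[(i)] if $a$ is outer, then $a\,\sigma(x)\in E(H)$ if and only if $ax\in E(F)$;
\item[(ii)] if $a$ is an inner vertex of some $Q_v$ and $a\,\sigma(x)\in E(H)$, then $ax\in E(F)$.
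\end{itemize}
\end{lemma}
\begin{proof}
A \emph{probe} for $x\in Z$ is a simple vertex of depth $r-1$ with base $x$ in a blank gadget. If $u$ is a probe for $x$, and $a$ is an outer vertex of another gadget or an inner vertex of some $Q_v$, then every path from $u$ to $a$ in $F$ passes through $Z$. Therefore
\begin{equation}
\label{eq:probe}
ua\in E(G)\iff ax\in E(F).
\end{equation}
A blank gadget has no wires, so its vertices of depth $1$ are simple. By Theorem \ref{theorem:extension}(3), each of them lies on the short arm of a probe, and each $x\in Z$ has a probe in both blank gadgets of its block.

Let $y\in Z$, and let $X_1,X_2$ be the blank gadgets of its block. An anchor of $X_k$ is at distance $r$ from $y$ in $H$. By \eqref{eq:anchors} and Lemma \ref{lemma:outer}, a shortest path from it to $y$ ends with an edge $b_ky$, where $b_k$ has depth $1$ in $X_k$. Let $x_k$ be the base of $b_k$, and let $u_k$ be a probe whose short arm contains $b_k$. By Lemma \ref{lemma:outer} we have $\dist_H(u_k,y)\leq r-1$, so all of $N_H(y)$ is within distance $r$ of both $u_1$ and $u_2$ in $H$. Applying \eqref{eq:probe} to $u_1$ and $b_2$ gives $x_1=x_2$. Denote this vertex by $\tau(y)$; it lies in the block of $y$. No outer vertex belongs to both $X_1$ and $X_2$, so \eqref{eq:probe} also gives
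\begin{equation}
\label{eq:tau}
ay\in E(H)\ \Longrightarrow\ a\,\tau(y)\in E(F)
\end{equation}
whenever $a$ is outer or an inner vertex of some $Q_v$.

Next, let $x\in Z$ and let $a$ be an outer neighbour of $x$ in $F$. Choose a probe $u$ for $x$ in a blank gadget which does not contain $a$. By \eqref{eq:probe}, $H$ has a path of length at most $r$ from $u$ to $a$. By Lemma \ref{lemma:outer}, it follows edges of $F$ until it passes from a vertex $b$ of depth $1$ to some $y\in Z$. Reaching $b$ takes at least $r-2$ steps, and $y\neq a$. So it takes exactly $r-2$ steps and $ya\in E(H)$. As $u$ is simple, $x$ is the only vertex of $Z$ adjacent to $b$ in $F$. Now \eqref{eq:tau} gives $\tau(y)=x$.

Every $x\in Z$ has an outer neighbour, so $\tau$ is onto and hence is a permutation. Put $\sigma=\tau^{-1}$. The last paragraph proves the ``if'' part of (i), and \eqref{eq:tau} proves the rest.
\end{proof}

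\begin{proof}[Proof of Theorem \ref{theorem:main}]
Membership in NP is clear, and $G$ is computable in polynomial time. By Lemma \ref{lemma:complete}, it remains to show that $\Phi$ is satisfiable whenever $G$ has an $r$-th root $H$. Take $\sigma$ from Lemma \ref{lemma:permutation}. For a variable $v$, let $0_v$ be the vertex $0$ of $K_v$, and put $s_v=\sigma^{-1}(0_v)$.

We first show that $s_v\in\{0,1\}$. The vertex $\ell_v$ is adjacent in $G$ to $0_v$ but to no outer vertex, while $0_v$ has an outer neighbour in $H$. Hence $\dist_H(\ell_v,0_v)=r\geq 2$. On a shortest path from $\ell_v$ to $0_v$, the last vertex but one is a neighbour of $\ell_v$ in $G$, so it is an inner vertex of $Q_v$. By Lemma \ref{lemma:permutation}(ii), it is adjacent to $s_v$ in $F$. Thus $s_v$ is an end of $Q_v$.

Now let $C=(v_1,v_2,v_3)$ be a clause and let $u\in L_C$. By Lemmas \ref{lemma:outer} and \ref{lemma:permutation}(i), the inner vertices of the wire from $u$ to $\pi_i(u)$ give a path of length $r$ in $H$ from $\sigma(u)$ to $\sigma(\pi_i(u))$. These two vertices are therefore adjacent in $G$, which means that
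$$\tilde\pi_i(\sigma(u))=\sigma(\pi_i(u)),\qquad i=1,2,3.$$
So $\sigma$ maps $\pi^{-1}(s_{v_1},s_{v_2},s_{v_3})$ bijectively onto $\tilde\pi^{-1}(0,0,0)=\pi^{-1}(1,0,0)$. It follows that $\nu(s_{v_1},s_{v_2},s_{v_3})=\nu(1,0,0)$, that is, $s_{v_1}+s_{v_2}+s_{v_3}\equiv 1\pmod 3$. The summands are $0$ or $1$, so the sum is exactly $1$.
\end{proof}

\section{Roots of girth $2r+2$}
\label{section:remaining}

A \emph{thick generalized quadrangle} is a system of points and lines whose incidence graph has diameter $4$, girth $8$ and minimum degree at least $3$. Its \emph{point graph} joins two points if they lie on a common line, and its \emph{line graph} joins two lines if they have a common point.

\begin{proof}[Proof of Theorem \ref{theorem:quadrangles}]
Let $\Gamma_1,\Gamma_2$ be two such quadrangles. Form $G$ from the point graph of $\Gamma_1$, on a set $U$, and the line graph of $\Gamma_2$, on a set $V$, by adding all edges between the \emph{sides} $U$ and $V$. If $\Gamma_1\cong\Gamma_2$, then $G$ is isomorphic to the cube of their incidence graph.

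Conversely, let $G=H^3$ with $H\in\girth{\geq 8}$. For distinct vertices $x,y$, the closed neighbourhood of $x$ in $G$ is not contained in that of $y$. If they are on different sides, this holds because $y$ has a non-neighbour on its own side. If both are points, take a line through $x$ which misses $y$; at most one of its points is collinear with $y$. The case of two lines is dual. It follows that $H$ has no leaves. Also, the ends of a path of length $4$ in $H$ are not adjacent in $G$, so they are on the same side.

Since $H$ is connected, it has an edge $uv$ with $u\in U$ and $v\in V$. For $0\leq i\leq 3$, let $U_i$ be the set of ends of the paths of length $i$ which start at $u$ and avoid $v$. Define $V_i$ symmetrically. These eight sets are nonempty and disjoint. They cover $H$, because every vertex is adjacent in $G$ to $u$ or to $v$. By the girth condition, every edge of $H$ other than $uv$ joins $U_i$ to $U_{i+1}$, or $V_i$ to $V_{i+1}$, or $U_3$ to $V_3$.

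Each set $U_i\cup V_{3-i}$ lies on one side. In particular $V_3\subset U$ and $U_3\subset V$. Both $u$ and $v$ have neighbours in $G$ on their own side, so $U_1\cup V_2$ and $U_2\cup V_1$ lie on different sides. Suppose $U_1\cup V_2\subset U$. This set is then the neighbourhood of $u$ in the point graph, so it contains three pairwise non-adjacent vertices. Since $U_1$ is a clique of $G$, the set $V_2$ is not, and hence $|V_1|\geq 2$. But then a path of length $4$ through $v$ joins $V_1\subset V$ to $V_3\subset U$, a contradiction.

Thus $U=U_0\cup V_1\cup U_2\cup V_3$, and $H$ is bipartite with parts $U$ and $V$. In a bipartite graph with girth at least $8$ and minimum degree at least $2$, the neighbourhoods of the vertices of one part are distinct, and they are exactly the maximal cliques of the distance-two graph on the other part. So the graph is determined by either of its two distance-two graphs. Hence $H$, with $U$ as the set of points, is isomorphic to the incidence graph of $\Gamma_1$ and to that of $\Gamma_2$. Therefore $\Gamma_1\cong\Gamma_2$.
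\end{proof}

\section{Conclusions and open problems}
\label{section:conclusions}

Together with \cite{AA} and \cite{4auth}, Theorem \ref{theorem:main} leaves only the pairs $(r,2r+2)$ with $r\geq 3$ unclassified. Our reduction does not reach them. It relies on a cycle of length $2r+1$, and on adjacent vertices which no outer vertex can tell apart. At girth $2r+2$, the last vertex of every path of length $r+1$ distinguishes its first two vertices.

Theorem \ref{theorem:quadrangles} is no evidence of NP-hardness, because graph isomorphism can be tested in quasipolynomial time \cite{Bab}. We ask whether $r$-TH-POWER-OF-$\girth{\geq 2r+2}$-GRAPH reduces to graph isomorphism for every $r$. It would also be interesting to know whether Theorem \ref{theorem:main} holds for roots of minimum degree at least two, since the leaves $\ell_v$ are essential to our proof.

\end{document}
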